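\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[teo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\esse}{\mathbb{S}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Per}{\mathcal{P}}
\newcommand{\Sdot}{\mathring{S}}
\renewcommand{\epsilon}{\varepsilon}
\DeclarePairedDelimiter{\abs}{|}{|}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title[A direct proof of anisotropic umbilical stability]{A direct proof of the stability of anisotropic nearly umbilical hypersurfaces}
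\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of De Rosa and Gioffr\`e: for $n\ge2$ and $1<p<\infty$, the $W^{2,p}$ distance of a closed convex hypersurface of $\R^{n+1}$ from the Wulff shape is controlled by the $L^p$ norm of the trace-free part of its anisotropic second fundamental form. The proof uses neither compactness nor linearisation, and this norm only has to be bounded, not small. The original statement also asserts that no bound is needed when $p\le n$. We show that this is true exactly when $p<n/2$.
\end{abstract}
\maketitle

\section{Introduction}

A closed connected hypersurface of $\R^{n+1}$, $n\ge2$, whose second fundamental form is everywhere a multiple of the identity is a round sphere. De Lellis and M\"uller \cite{DLM} proved a sharp $L^2$ stability estimate for this fact in $\R^3$. For convex hypersurfaces, in every dimension and for every $p\in(1,\infty)$, Perez \cite{Perez} obtained an $L^p$ oscillation estimate and Hausdorff closeness to a sphere, and Gioffr\`e \cite{G} obtained the sharp $W^{2,p}$ estimate.

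In the anisotropic setting the sphere is replaced by the Wulff shape. The rigidity theorem can be found in \cite{HeLi}, and its stability is due to De Rosa and Gioffr\`e \cite{DRG}. They later treated non-convex hypersurfaces for $p>n$ under a curvature bound \cite{DRG2}; see \cite{SZ} for an application. The $W^{2,p}$ estimates of \cite{G,DRG,DRG2} are perturbative. One first proves qualitative closeness to the model, then linearises the curvature, inverts the linearised operator modulo its kernel, and finally looks for a translation that removes the kernel. The purpose of this paper is to prove the theorem of \cite{DRG} without any of these steps.

We first fix the terminology. A smooth function $F\colon\esse^n\to(0,\infty)$ is an \emph{elliptic integrand} if $A^F:=D^2F+F\Id$ is positive definite at every point of $\esse^n$. The \emph{Wulff shape} $\W$ is the boundary of the convex open set $U_\W$ with support function $F$. A \emph{closed convex hypersurface} $\Sigma$ is the smooth boundary of a bounded convex open set $U$. We write $\Per(\Sigma)$ for its area and $\nu$ for its outer unit normal, and we set
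\[
S_F:=A^F(\nu)\circ d\nu,\qquad H_F:=\tr S_F,\qquad \Sdot_F:=S_F-\frac{H_F}{n}\Id .
\]
A \emph{parametrization} is a smooth diffeomorphism.

\begin{teo}\label{Main}
Let $n\ge2$, $p\in(1,\infty)$ and $\delta_0>0$, and let $F$ be an elliptic integrand. There is $C=C(n,p,F,\delta_0)$ with the following property. If a closed convex hypersurface $\Sigma\subset\R^{n+1}$ satisfies
\begin{itemize}
\item[$(i)$] the perimeter condition $\Per(\Sigma)=\Per(\W)$,
\item[$(ii)$] the pinching condition $\int_\Sigma\abs{\Sdot_F}^p\le\delta_0$,
\end{itemize}
then there are a parametrization $\psi\colon\W\to\Sigma$ and $c_0\in\R^{n+1}$ such that
\begin{equation}\label{MainEst}
\norm{\psi-\Id-c_0}_{W^{2,p}(\W)}\le C\norm{\Sdot_F}_{L^p(\Sigma)}.
\end{equation}
\end{teo}

In \cite[Theorem 1.2]{DRG} this is stated for one sufficiently small $\delta_0=\delta_0(n,p,F)$. Here $\delta_0$ is arbitrary.

That theorem, in the arXiv version of May 2017 to which we refer throughout, ends with a further assertion: $(ii)$ may be omitted if $p\le n$. \emph{This assertion is false in general.} Take a closed convex hypersurface containing a cylinder $\esse^{n-1}\times[0,1]$, lengthen the cylinder, and shrink the result by a small factor $s$, choosing the length so that $(i)$ holds. Then $\abs{\Sdot_F}\le C/s$, while $\diam\Sigma\ge s^{1-n}/C$. If $p>n/2$, then $W^{2,p}(\W)$ embeds in $C^0(\W)$, and \eqref{MainEst} would give $s^{1-n}\le C/s$. For $n\ge3$ this fails as $s\to0$. We therefore prove the assertion in the range where it is true, and disprove it in all other cases.

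\begin{teo}\label{Sharp}
Let $n\ge2$ and $p\in(1,\infty)$, and let $F$ be an elliptic integrand. The conclusion of Theorem \ref{Main} holds under $(i)$ alone, with a constant $C=C(n,p,F)$, if and only if $p<n/2$.
\end{teo}

The proof of Theorem \ref{Main} follows the textbook proof of the rigidity theorem, in which one shows that the principal curvature is a constant $\lambda$ and concludes that $\nu-\lambda x$ is constant. Ne\v{c}as' inequality makes the first step quantitative, and Poincar\'e's inequality the second. The rest is a pointwise computation.

Several ingredients come from earlier work. Deriving an oscillation estimate from the Codazzi equation and Calder\'on--Zygmund theory is the method of \cite{Perez,G,DRG}, where local estimates are patched together. The radial form of the isotropic Codazzi equation in \cite{G} is the closest precedent of Proposition \ref{Codazzi}. Proposition \ref{Curv} and its proof come from \cite{Perez} and \cite[Proposition 3.3]{DRG}. Proposition \ref{Balls} is essentially \cite[Proposition 2.7]{Perez}, and we include a direct proof. In \cite[Section 3]{DRG2}, following \cite{Perez}, Poincar\'e's inequality is applied in graph charts to the horizontal part of $\nu-\lambda x$ to get qualitative closeness to a sphere, and the barycentre is used as a centre. What we add is a single flat divergence identity that replaces the charts, an explicit choice of centres for both $\Sigma$ and $\W$, and a pointwise estimate that needs no smallness.

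\section{Notation, preliminaries and strategy of the proof}

We use the following notation.
\begin{center}
\begin{tabular}{ll}
$B_r(x)$, $B_r$ & open balls of $\R^{n+1}$ centred at $x$ and at $0$;\\
$\partial$, $D$, $\nabla$ & derivatives in $\R^{n+1}$, on $\esse^n$, and on $\Sigma$ or $\W$;\\
$h=d\nu\ge0$, $H$ & second fundamental form of $\Sigma$ and its trace;\\
$N$ & outer unit normal of $\W$;\\
$\overline f$ & mean of $f$ over $\Sigma$ with respect to area;\\
$\epsilon$ & the number $\norm{\Sdot_F}_{L^p(\Sigma)}$, not assumed small;\\
$a$ & a fixed positive number with $A^F\ge a\Id$ on $\esse^n$.
\end{tabular}
\end{center}
In Sections \ref{Osc}--\ref{Concl}, $\Sigma=\partial U$ satisfies $(i)$ and $(ii)$, and the positive constants $C,r,R$ depend only on $n,p,F,\delta_0$.

The Gauss map $N\colon\W\to\esse^n$ is a diffeomorphism. Its inverse is $\theta\mapsto DF(\theta)+F(\theta)\theta$, which has differential $A^F$ (see \cite[Section 2.5]{Schneider}). Hence the \emph{Cahn--Hoffman map} $\xi:=N^{-1}\circ\nu\colon\Sigma\to\W$ satisfies
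\begin{equation}\label{xi}
N(\xi)=\nu,\qquad d\xi=S_F.
\end{equation}

Suppose that $B_r\subset U\subset B_R$. Then $\langle x,\nu\rangle\ge r$ on $\Sigma$. The \emph{gauge} $\gamma$ of $U$, that is, the positively $1$-homogeneous function equal to $1$ on $\Sigma$, is smooth away from $0$, is $1/r$-Lipschitz, and satisfies $\gamma(z)\ge\abs z/R$. Consequently the radial projection between two such hypersurfaces is a diffeomorphism whose bi-Lipschitz constant depends only on $r$ and $R$.

Besides Poincar\'e's inequality on $\W$, the proof of Theorem \ref{Main} uses two classical results. The first is John's theorem \cite{John}: for every convex body $K\subset\R^{n+1}$ there is an ellipsoid $\mathcal E$ centred at $0$ such that a translate of $K$ lies between $\mathcal E$ and $(n+1)\mathcal E$. The second is Ne\v{c}as' inequality (see \cite[Lemma II.1.5.4]{Sohr}). Repeated indices are summed.

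\begin{teo}\label{Necas}
Let $\Omega\subset\R^{n+1}$ be a bounded connected Lipschitz open set and $p\in(1,\infty)$. If $\mu,E^i_j\in L^p(\Omega)$ satisfy $\partial_j\mu=\partial_iE^i_j$ in distributions for every $j$, and $\lambda$ is the mean of $\mu$ over $\Omega$, then
\[
\norm{\mu-\lambda}_{L^p(\Omega)}\le C(\Omega,p)\norm{E}_{L^p(\Omega)}.
\]
\end{teo}

\subsection*{Strategy of the proof}
\begin{itemize}
\item In Section \ref{Osc} we find $\lambda\ge0$ with $\norm{S_F-\lambda\Id}_{L^p}\le C\epsilon$. By \eqref{xi}, this bounds the differential of $Z=\xi-\lambda x$.
\item In Section \ref{Point} we translate $\Sigma$ and $\W$ so that $\overline Z=0$, and write $\Sigma$ as a radial graph over $\W$. We bound the first two derivatives of the radius pointwise by $\abs Z+\abs{dZ}$.
\item In Section \ref{Concl} we conclude by Poincar\'e's inequality.
\end{itemize}
Theorem \ref{Sharp} plays no role in this argument and is proved in Appendix \ref{App}.

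\section{The oscillation estimate}\label{Osc}

This section is devoted to the following result.

\begin{teo}\label{OscThm}
There is $\lambda\in[0,C]$ such that $\norm{S_F-\lambda\Id}_{L^p(\Sigma)}\le C\epsilon$.
\end{teo}

We deduce it from three propositions. The first does not use $(ii)$.

\begin{prop}\label{Curv}
We have $0\le aH\le H_F$ and, for $1\le q\le n$,
\[
\norm{H_F}_{L^q(\Sigma)}\le C(n,F)\bigl(1+\norm{\Sdot_F}_{L^q(\Sigma)}\bigr).
\]
\end{prop}

\begin{prop}\label{Balls}
The barycentre $\overline x$ of $\Sigma$ satisfies $B_r(\overline x)\subset U\subset B_R(\overline x)$.
\end{prop}

For the third, suppose that $0\in U$. On $\R^{n+1}\setminus\{0\}$ define
\[
\pi(z):=\frac z{\gamma(z)}\in\Sigma,\qquad \Pi:=\gamma\,\partial\pi=\Id-\pi\otimes\partial\gamma .
\]
The matrix $\Pi(z)$ is the projection onto $T_{\pi(z)}\Sigma=\partial\gamma(z)^\perp$ along the direction $z$.

\begin{prop}\label{Codazzi}
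The function $\mu:=\frac1nH_F\circ\pi$ and the matrix field $E:=(\Sdot_F\circ\pi)\,\Pi$ satisfy
\[
(n-1)\,\partial_j\mu=\partial_iE^i_j\qquad\text{in }\R^{n+1}\setminus\{0\}.
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{OscThm}]
Translate $\Sigma$ so that $\overline x=0$, and let $\Omega=\{1<\abs z<2\}$. By Proposition \ref{Balls} we have $\abs\Pi\le C$. Moreover, by polar coordinates, $\norm{f\circ\pi}_{L^q(\Omega)}$ and $\norm f_{L^q(\Sigma)}$ are comparable for every $f$ and every $q\ge1$. Let $\lambda$ be the mean of $\mu$ over $\Omega$. Proposition \ref{Curv} gives $0\le\lambda\le C\norm{H_F}_{L^1(\Sigma)}\le C$. Since $n\ge2$, Proposition \ref{Codazzi} and Theorem \ref{Necas} give
\[
\norm{\tfrac1nH_F-\lambda}_{L^p(\Sigma)}\le C\norm{\mu-\lambda}_{L^p(\Omega)}\le C\norm E_{L^p(\Omega)}\le C\epsilon .
\]
It remains to write $S_F-\lambda\Id=\Sdot_F+(\frac1nH_F-\lambda)\Id$.
\end{proof}

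\begin{remark}
For $p\le n$ the oscillation estimate, unlike \eqref{MainEst}, does hold without $(ii)$, as stated in \cite[Theorem 3.1]{DRG}. If $\epsilon>1$, take $\lambda=0$ and apply Proposition \ref{Curv}.
\end{remark}

\subsection{Proof of Proposition \ref{Curv}}
Since $h\ge0$, we have $H_F=\tr(A^Fh)\ge aH\ge0$. The map $S_F$ is conjugate to $(A^F)^{1/2}h(A^F)^{1/2}$, so its eigenvalues are non-negative. Let $\kappa$ be the smallest one. Then $\kappa-H_F/n$ is an eigenvalue of $\Sdot_F$, so $H_F/n\le\kappa+\abs{\Sdot_F}$. The Gauss map of $\Sigma$ has degree one, and therefore
\[
\int_\Sigma\kappa^n\le\int_\Sigma\det S_F\le C\int_\Sigma\det h=C\,\Per(\esse^n).
\]
H\"older's inequality and $(i)$ finish the proof. \qed

\subsection{Proof of Proposition \ref{Balls}}
Let $q=\min\{p,2\}$, and let $q'\in[2,\infty)$ be its conjugate exponent. Proposition \ref{Curv} gives $\norm H_{L^q(\Sigma)}\le C$. After a rigid motion we have $\mathcal E\subset\overline U\subset(n+1)\mathcal E$, where the ellipsoid $\mathcal E$ has semi-axes $\ell_1\le\dots\le\ell_{n+1}$ along the coordinate axes. Projecting onto $e_1^\perp$ and using $(i)$, we get $\ell_2\cdots\ell_{n+1}\le C$. In particular $\ell_2\le C$.

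On $\Sigma$ we have $\abs{\nabla x_i}^2=1-\nu_i^2$ and $\Delta x_i=-H\nu_i$. Thus, for each $i$,
\[
\int_\Sigma(1-\nu_i^2)=\int_\Sigma Hx_i\nu_i\le C\ell_i\norm{\nu_i}_{L^{q'}(\Sigma)}\le C\ell_i\Bigl(\int_\Sigma\nu_i^2\Bigr)^{1/q'}.
\]
The case $i=1$ gives $\int_\Sigma\nu_2^2\le\int_\Sigma(1-\nu_1^2)\le C\ell_1$. The case $i=2$ then gives
\[
\Per(\W)=\int_\Sigma\nu_2^2+\int_\Sigma(1-\nu_2^2)\le C\bigl(\ell_1+\ell_1^{1/q'}\bigr).
\]
Hence $\ell_1\ge1/C$, and so $\ell_{n+1}\le C$. It follows that $\diam U\le C$ and that the volume satisfies $\abs U\ge1/C$.

Finally, let $e$ be a unit vector and $s=\max_\Sigma\langle x,e\rangle$. By the divergence theorem,
\[
\abs U=\int_\Sigma\bigl(s-\langle x,e\rangle\bigr)\langle-\nu,e\rangle\le\Per(\Sigma)\bigl(s-\langle\overline x,e\rangle\bigr).
\]
So every supporting hyperplane of $U$ has distance at least $\abs U/\Per(\Sigma)\ge1/C$ from $\overline x$. \qed

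\subsection{Proof of Proposition \ref{Codazzi}}
Put $X=\xi\circ\pi$. By \eqref{xi},
\[
E=\gamma\,(\partial X-\mu\,\partial\pi).
\]
Since $\tr E=0$ and $\tr\Pi=n$, we have $\divv X=\mu\divv\pi$ and $\gamma\divv\pi=n$. The range of $E$ is tangent to $\Sigma$, so $E^i_j\,\partial_i\gamma=0$. Therefore
\[
\partial_iE^i_j=\gamma\bigl(\partial_j\divv X-\mu\,\partial_j\divv\pi-\partial_i\mu\,\partial_j\pi^i\bigr)=n\,\partial_j\mu-\Pi^i_j\,\partial_i\mu .
\]
As $\mu$ is constant along rays, $\Pi^i_j\,\partial_i\mu=\partial_j\mu$. \qed

\section{The pointwise estimate}\label{Point}

We centre $\Sigma$ at $\overline x$ and $\W$ at $\overline\xi$. The next lemma shows that $\overline\xi$ lies well inside $U_\W$.

\begin{lemma}\label{Centre}
We have $B_a(\overline\xi)\subset U_\W$.
\end{lemma}

\begin{proof}
Since $A^F\ge a\Id$, the $1$-homogeneous extension of $F-a$ is convex. Its gradient at $\nu$ is $\xi-a\nu$, so $\langle\xi-a\nu,e\rangle\le F(e)-a$ for every unit vector $e$. Averaging over $\Sigma$ and using $\overline\nu=0$, we get $\langle\overline\xi,e\rangle+a\le F(e)$.
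\end{proof}

From now on we replace $\Sigma$ by $\Sigma-\overline x$, $\W$ by $\W-\overline\xi$, and $\xi$ by $\xi-\overline\xi$. This preserves \eqref{xi} and the geometry of $\W$, and in \eqref{MainEst} it only changes $c_0$. By Proposition \ref{Balls} and Lemma \ref{Centre}, after adjusting $r$ and $R$,
\begin{equation}\label{Norm}
\overline x=\overline\xi=0,\qquad B_r\subset U\subset B_R,\qquad B_r\subset U_\W\subset B_R .
\end{equation}
Our parametrization is the radial projection
\[
\psi\colon\W\to\Sigma,\qquad\psi(y)=\rho(y)\,y,\qquad\rho=1/\gamma|_\W .
\]
By \eqref{Norm}, $\psi$ is bi-Lipschitz with constant $C$, and
\begin{equation}\label{Rough}
1/C\le\rho\le C,\qquad\abs{\nabla\rho}\le C,\qquad\langle y,\nu(\psi(y))\rangle\ge1/C .
\end{equation}
We regard $\nu$, $\xi$ and $S_F$ as defined on $\W$ through $\psi$. With $\lambda$ given by Theorem \ref{OscThm}, set
\[
Z:=\xi-\lambda\psi\colon\W\to\R^{n+1}.
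\]

\begin{teo}\label{PointThm}
At every point of $\W$ we have $\abs{\nabla\rho}+\abs{\nabla^2\rho}\le C(\abs Z+\abs{dZ})$.
\end{teo}

\begin{proof}
Let $G$ be the gauge of $U_\W$. Since $G(\xi)=1$ and $G(\lambda\psi)=\lambda\rho$, we have $\abs{\lambda\rho-1}\le\abs Z/r$. From the identity
\begin{equation}\label{xiy}
\xi-y=Z+(\lambda\rho-1)\,y
\end{equation}
we get $\abs{\xi-y}\le C\abs Z$. Hence the difference of the normals,
\[
w:=\nu-N(y)=N(\xi)-N(y),
\]
satisfies $\abs w\le C\abs Z$. The vector $\nu$ is orthogonal to $d\psi[v]=\langle\nabla\rho,v\rangle y+\rho v$ for every $v\in T_y\W$, and $\nu$ and $w$ have the same projection on $T_y\W$. Therefore
\begin{equation}\label{Grad}
\nabla\rho=-\frac{\rho}{\langle y,N+w\rangle}\bigl(w-\langle w,N\rangle N\bigr).
\end{equation}
By \eqref{Rough}, this gives $\abs{\nabla\rho}\le C\abs w\le C\abs Z$.

Now we differentiate the same relations. From \eqref{xiy} and the bounds just obtained,
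\[
\abs{d(\xi-y)}\le\abs{dZ}+C\abs{\nabla\rho}+C\abs{\lambda\rho-1}\le C(\abs Z+\abs{dZ}).
\]
Fix a smooth compactly supported extension of $N$ to $\R^{n+1}$. Then
\[
dw=\partial N(\xi)\,d(\xi-y)+\bigl(\partial N(\xi)-\partial N(y)\bigr)\,dy,
\]
so $\abs{dw}\le C(\abs Z+\abs{dZ})$. Finally, by \eqref{Rough} the scalar factor in \eqref{Grad} is bounded, and its gradient is at most $C(1+\abs{dw})$. Since $\abs w\le2$,
\[
\abs{\nabla^2\rho}\le C(1+\abs{dw})\abs w+C(\abs w+\abs{dw})\le C(\abs w+\abs{dw})\le C(\abs Z+\abs{dZ}).\qedhere
\]
\end{proof}

\section{Conclusion}\label{Concl}

\begin{proof}[Proof of Theorem \ref{Main}]
By \eqref{xi} we have $dZ=(S_F-\lambda\Id)\circ d\psi$, so Theorem \ref{OscThm} gives $\norm{dZ}_{L^p(\W)}\le C\epsilon$. By Poincar\'e's inequality there is a vector $b$ with $\norm{Z-b}_{L^p(\W)}\le C\epsilon$. Let $J\le C$ be the Jacobian of $\psi$. By \eqref{Norm} we have $\int_\W ZJ=0$, so
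\[
\Per(\Sigma)\abs b=\abs*{\int_\W(Z-b)J}\le C\epsilon .
\]
Thus $\norm Z_{W^{1,p}(\W)}\le C\epsilon$. Let $m$ be the mean of $\rho$ over $\W$. Theorem \ref{PointThm} and Poincar\'e's inequality yield
\[
\norm{\rho-m}_{W^{2,p}(\W)}\le C\epsilon .
\]
It remains to compare $m$ with $1$. From $d\psi=\rho\Id+y\otimes\nabla\rho$ and \eqref{Rough} we get $\abs{J-m^n}\le C(\abs{\rho-m}+\abs{\nabla\rho})$. Condition $(i)$ says that $J$ has mean $1$ over $\W$. Integrating, we find $\abs{m-1}\le\abs{m^n-1}\le C\epsilon$. Since $\psi(y)-y=(\rho(y)-1)y$, estimate \eqref{MainEst} follows. In the original coordinates, $c_0=\overline x-\overline\xi$.
\end{proof}

\appendix
\section{Removing the pinching condition}\label{App}

Here we prove Theorem \ref{Sharp}. The constants $C$ now depend only on $n$, $p$ and $F$.

\subsection{The case $p<n/2$}
If $\epsilon\le1$, apply Theorem \ref{Main} with $\delta_0=1$. If $\epsilon>1$, it suffices to find $\psi$ and $c_0$ with $\norm{\psi-c_0}_{W^{2,p}(\W)}\le1$.

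Identify $\W$ with $\R^n\cup\{\infty\}$ through $N$ and stereographic projection. Take any parametrization $\varphi\colon\W\to\Sigma$, and put $\psi_t(z)=\varphi(z/t)$ and $c_0=\varphi(\infty)$. As $t\downarrow0$, we have $\psi_t\to c_0$ smoothly away from $z=0$. Since $\varphi$ is smooth at $\infty$, we have $\abs{\partial^j\varphi(z)}\le C_\varphi\abs z^{-j}$ for $j=0,1,2$, and $\psi_t$ satisfies the same bounds. As $2p<n$, dominated convergence gives $\psi_t\to c_0$ in $W^{2,p}(\W)$. \qed

\subsection{The case $p\ge n/2$}
The example in the introduction does not cover $n=2$ or $p=n/2$. To treat all cases, we add fine convex corrugations to a given hypersurface.

\begin{lemma}\label{Corr}
Suppose that the conclusion of Theorem \ref{Main} holds under $(i)$ alone. Then every closed convex $\Sigma_0$ satisfying $(i)$ is a $C^1$ limit of closed convex hypersurfaces $\Sigma$ that have parametrizations with $\norm{d\psi}_{L^{2p}(\W)}\le C$.
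\end{lemma}

\begin{proof}
We have $\abs{\Sdot_F}\le C\abs h$. So, by the assumption and a rescaling, every closed convex $\Sigma$ with $\frac12\le\Per(\Sigma)/\Per(\W)\le2$ has a parametrization with
\begin{equation}\label{Assume}
\norm{\nabla^2\psi}_{L^p(\W)}\le C\bigl(1+\norm h_{L^p(\Sigma)}\bigr).
\end{equation}

Let $M=1+\max\abs{h_{\Sigma_0}}$, and let $\eta\in(0,\frac12)$ be small. Since $p>1$, there is a smooth $1$-periodic function $\alpha\ge0$ with $\int_0^1\alpha^p=M^p$ and $\int_0^1\alpha\le\eta$. Let $\beta$ be a primitive of $\alpha^p-M^p$; it is periodic, hence bounded. For a smooth function $v$ on a closed Riemannian $n$-manifold and an integer $k\ge1$,
\[
\int\bigl(\alpha(kv)^p-M^p\bigr)\abs{\nabla v}^{2p}=-\frac1k\int\beta(kv)\divv\bigl(\abs{\nabla v}^{2p-2}\nabla v\bigr).
\]
By Young's inequality we can fix $k$, independently of $v$ and of the manifold, so large that
\begin{equation}\label{Aver}
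\abs*{\int\bigl(\alpha(kv)^p-M^p\bigr)\abs{\nabla v}^{2p}}\le\eta\int\bigl(\abs{\nabla v}^{2p}+\abs{\nabla^2v}^p\bigr).
\end{equation}

Define $f$ by $f''(t)=\alpha(kt)$ and $f(0)=f'(0)=0$, so that $\abs{f'(t)}\le\eta(1+\abs t)$. The signed distance $d_0$ from $\Sigma_0$ is convex on $\R^{n+1}$. Near $\Sigma_0$ it is smooth and $\abs{\partial^2d_0}\le2M$. Put $u=d_0+\sum_if(x_i)$. For small $\eta$, the set $\Sigma=\{u=0\}$ is a closed convex hypersurface on which $\frac12\le\abs{\partial u}\le2$, and $\Sigma\to\Sigma_0$ in $C^1$ as $\eta\to0$. Its second fundamental form is the restriction of $\partial^2u/\abs{\partial u}$. Hence, as quadratic forms on $T\Sigma$,
\begin{equation}\label{hBounds}
\frac12\sum_i\alpha(kx_i)\,dx_i^2\le h\le4M\Id+2\sum_i\alpha(kx_i)\,dx_i^2 .
\end{equation}

Apply \eqref{Aver} on $\Sigma$ to $v=x_i$, for which $\abs{\nabla v}\le1$ and $\abs{\nabla^2v}\le\abs h$. With the upper bound in \eqref{hBounds} we get
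\[
\int_\Sigma\abs h^p\le CM^p+C\eta\int_\Sigma\abs h^p .
\]
So $\norm h_{L^p(\Sigma)}\le CM$ for small $\eta$, and \eqref{Assume} provides $\psi$ with $\norm{\nabla^2\psi}_{L^p(\W)}\le CM$.

Differentiating $\langle\nu\circ\psi,d\psi\rangle=0$ gives $\tr(\psi^*h)=-\langle\nu\circ\psi,\Delta\psi\rangle$. The lower bound in \eqref{hBounds} then gives $\alpha(k\psi_i)\abs{\nabla\psi_i}^2\le2\abs{\Delta\psi}$ for each $i$. Applying \eqref{Aver} on $\W$ to $v=\psi_i$, we obtain
\[
(M^p-\eta)\int_\W\abs{\nabla\psi_i}^{2p}\le C\int_\W\abs{\nabla^2\psi}^p\le CM^p .
\]
Since $M\ge1$ and $\eta<\frac12$, the lemma follows.
\end{proof}

We now show that the conclusion of Lemma \ref{Corr} is impossible when $p\ge n/2$.

If $2p>n$, it implies $\diam\Sigma_0\le C$ by Morrey's inequality. But there are ellipsoids satisfying $(i)$ with arbitrarily large diameter.

If $2p=n$, then $n\ge3$. We use the Loewner property of $\W$, which holds on every closed connected Riemannian $n$-manifold (see \cite[Theorem 5.7]{HK}). It provides $c>0$ such that, whenever $K,K'\subset\W$ are disjoint non-degenerate continua with $\dist(K,K')\le\min\{\diam K,\diam K'\}$, every Lipschitz function $v$ with $v=0$ on $K$ and $v\ge1$ on $K'$ satisfies $\int_\W\abs{\nabla v}^n\ge c$.

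Since $n\ge3$, for every $L>0$ there is $s>0$ such that the ellipsoid $\Sigma_0$ with semi-axes $L,L,s,\dots,s$ satisfies $(i)$. It contains a circle of radius $L$. So every $\Sigma$ close enough to $\Sigma_0$ contains a Jordan curve made of four arcs, with opposite arcs at distance at least $L$. Let $K_1,\dots,K_4$ be their preimages under $\psi$, in cyclic order, with $K_1$ of least diameter. Then
\[
\dist(K_2,K_4)\le\diam K_1\le\min\{\diam K_2,\diam K_4\}.
\]
Taking $v=\dist(\psi,\psi(K_2))/L$, we find $\int_\W\abs{d\psi}^n\ge cL^n$. For large $L$ this contradicts Lemma \ref{Corr}, and Theorem \ref{Sharp} is proved. \qed

\end{document}
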